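\documentclass[11pt,a4paper]{article}
\usepackage[margin=6em]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\V}{\mathbf V}
\newcommand{\e}{\mathbf e}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fmod}{\text{-}\mathrm{mod}}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
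\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Knizhnik--Zamolodchikov functor for degenerate double affine Hecke algebras: a proof by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give short proofs of the main theorems of W.~Liu on the algebraic Knizhnik--Zamolodchikov functor: the double centraliser property, the categorical description of the kernel, and the equality of this kernel with that of the monodromy functor. The first two are proved for all quiver double Hecke algebras. The arguments rest on comparing leading terms in a skew group algebra, and use neither good filtrations nor derived categories.
\end{abstract}

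\section*{Introduction}

\subsection*{Degenerate double affine Hecke algebras}
Cherednik's degenerate double affine Hecke algebra $\HH$ has two large commutative subalgebras: a polynomial ring and the group algebra of the coroot lattice. Localising over the second turns a module of category $\cO$ into a flat connection. Varagnolo and Vasserot \cite{VV} showed that its monodromy is a module over an affine Hecke algebra $\KK$. This defines a functor $\VV$, the trigonometric analogue of the Knizhnik--Zamolodchikov (KZ) functor of \cite{GGOR}.

\subsection*{Quiver Hecke algebras}
One can instead decompose a module into weight spaces for the polynomial subalgebra. For affine Hecke algebras of type A this leads to quiver Hecke algebras \cite{BK,Ro1}. For $\HH$ it leads to the \emph{quiver double Hecke algebras} $\A$ of Liu \cite{Liu}, a family which is larger than the one arising from $\HH$. Liu showed that a suitable idempotent subalgebra $\e\A\e$ is a generalised quiver Hecke algebra $\B$, and he defined an algebraic KZ functor by $\V M=\e M$.

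\subsection*{Results of the present article}
Let $\lambda_0$ be a weight of $\HH$ and let $\ell_0=\exp\lambda_0$. We reprove the two main theorems of \cite{Liu}.

\begin{theointro}[= Proposition \ref{equiv} + Theorem \ref{kernels}]
Idempotent truncation defines a quotient functor $\V:\cO_{\lambda_0}(\HH)\to\cO_{\ell_0}(\KK)$, and $\ker\V=\ker\VV$.
\end{theointro}

\begin{theointro}[= Theorem \ref{dcp} + Theorem \ref{cat}]
For every quiver double Hecke algebra, and in particular for $\cO_{\lambda_0}(\HH)$, the following statements hold:
\begin{enumerate}
\item After completion, $\V$ is fully faithful on projective objects.
\item A simple object is killed by $\V$ if and only if its projective cover in the completed category fails to be relatively injective over the categorical centre. These simple objects generate $\ker\V$ as a Serre subcategory.
\end{enumerate}
\end{theointro}

We also obtain the graded forms of both statements given in \cite{Liu}.

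The proof of Theorem B in \cite{Liu} passes through a Cohen--Macaulay property of the nil-Hecke algebra of the affine Weyl group, a theory of supports of filtered modules, and Rouquier's method of lifting faithfulness \cite{Ro2}, carried out in a derived category. We replace these by one observation. The algebra $\A$ has a basis $\tau_w$ indexed by the affine Weyl group. Any reduced word can be prolonged until it ends at a weight seen by $\e$, and prolonging does not change a leading coefficient. Hence, if $Z$ is the centre and $N$ is \emph{any} $Z$-module,
\[
\text{no non-zero element of }\A\otimes_Z N\text{ is annihilated by }\e\A .
\]
The case $N=\Frac(Z)/Z$ is the double centraliser property. The case $N=\C$, together with the computation of one determinant, gives the description of the kernel.

The basis theorem and the isomorphism $\e\A\e\cong\B$ are proved here as well, again by leading terms. For Theorem A we prove both inclusions by one count of dimensions, so we do not need to know that $\VV$ is a quotient functor. No result of \cite{Liu} is used.

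\subsection*{Related works}
The algebras $\A$ and $\B$, the functor $\V$ and the theorems above are due to Liu \cite{Liu}. Webster \cite{We2} had earlier described the KZ functor of cyclotomic rational Cherednik algebras by weight spaces.

Our proof of the basis theorem adapts the residue argument of Ginzburg--Kapranov--Vasserot \cite[Theorem 2.5]{GKV}, which builds on Kostant--Kumar \cite{KK}. We first homogenise, so that parallel affine roots become coprime. For variants of $\B$ attached to finite Weyl groups, Li \cite{Li} has recently proved basis theorems by descent.

The trace form of \S\ref{sec:dual} is the one used by Liu, following \cite{BGS}. The perfectness of the associated pairing is stated in \cite{Liu} modulo the maximal ideal of $Z$; we prove it over $Z$. Torsion-freeness is already the first step towards the double centraliser property in \cite{GGOR} and \cite{Liu}. Webster \cite[\S5]{We1} treats tensor product algebras by means of a Frobenius trace and embeddings into projective-injective modules. The equivalences of \S\ref{sec:forms} are of a well-known kind \cite{Lu,DFO,BK,Ro1}, and the use of growth in \S\ref{sec:ker} comes from \cite{Liu}.

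\subsection*{Organisation}
Part I fixes notation for root systems and Hecke algebras. Part II contains the proofs. We establish the basis theorem in \S\ref{sec:A}, the isomorphism $\e\A\e\cong\B$ in \S\ref{sec:B}, Theorem B in \S\ref{sec:V} and Theorem A in \S\ref{sec:comp}.

\part{Degenerate double affine Hecke algebras}

\section{Reminder on affine root systems}
The facts recalled in \S\ref{sec:roots} and \S\ref{sec:length} can be found in \cite{Ma,Hu}.

\subsection{Affine roots}\label{sec:roots}
Let $(V,R)$ be an irreducible root system of rank $r$, possibly non-reduced, with $R\subset V^*$. Let $\Delta_0$ be a basis, $R_\red$ the set of indivisible roots, $Q^\vee$ the coroot lattice, $W_R$ the Weyl group and $w_0$ its longest element. The affine roots are the following functions on $E=V$:
\[
S=\{\alpha+n\;;\;\alpha\in R_\red,\ n\in\Z\}\sqcup\{\alpha+2n+1\;;\;\alpha\in R\cap 2R,\ n\in\Z\}.
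\]
Proportional affine roots agree up to sign. We write $\partial a\in R$ for the linear part of $a\in S$. The root $\alpha+n$ is positive if $n>0$, or if $n=0$ and $\alpha\in R^+$. This defines $S^\pm$ and a basis $\Delta\supset\Delta_0$.

The affine Weyl group is $W=Q^\vee\rtimes W_R$. We write $\partial w$ for the image of $w$ in $W_R$ and $X^\mu$ for the translation by $\mu\in Q^\vee$, so that $X^\mu a=a-\partial a(\mu)$.

\subsection{Lengths}\label{sec:length}
Put $\Inv(w)=S^+\cap w^{-1}S^-$. The length of $w$ is $|w|=\#\Inv(w)$. We use four facts:
\begin{itemize}
\item If $w=s_{a_l}\cdots s_{a_1}$ is reduced, the roots $b_i=s_{a_1}\cdots s_{a_{i-1}}a_i$ enumerate $\Inv(w)$.
\item If $b\in S^+\setminus\Inv(w)$, then $|ws_b|>|w|$.
\item We have $|uw|=|u|+|w|$ if and only if $u$ maps $\Inv(w^{-1})$ into $S^+$.
\item The length $|X^\mu|$ lies between two positive constant multiples of $\|\mu\|$.
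\end{itemize}

\subsection{Orbits and invariants}\label{sec:inv}
Let $T=Q^\vee\otimes\C^\times$ and let $\exp:E_\C\to T=E_\C/Q^\vee$ be the projection. A root $\alpha$ defines a character $Y^\alpha$ of $T$, with $Y^\alpha(\exp\lambda)=e^{2\pi i\alpha(\lambda)}$. Fix $\lambda_0\in E_\C$ and put
\[
\Lambda=W\lambda_0,\qquad \ell_0=\exp\lambda_0,\qquad P=\C[V],\qquad K=\Frac P.
\]
The group $W$ acts on $P$ through $\partial$. For $\lambda\in\Lambda$, the stabiliser $W_\lambda$ is a finite reflection group which acts faithfully on $P$. By theorems of Chevalley and Demazure \cite{Hu,De}, $P$ is free of finite rank over $P^{W_\lambda}$, and there is a $P^{W_\lambda}$-linear form $t_\lambda:P\to P^{W_\lambda}$ such that the pairing $(f,g)\mapsto t_\lambda(fg)$ is perfect.

\section{Reminder on Hecke algebras}

\subsection{The algebras $\HH$ and $\KK$}
Let $h:R\to\C$ be $W_R$-invariant and put $v_\alpha=e^{\pi ih_\alpha}$. For $a\in S$ and $\alpha\in R_\red$, set
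\[
\zeta_a=\frac{a-h_{\partial a}}{a},\qquad
\eta_\alpha=\begin{cases}\dfrac{Y^\alpha-v_\alpha^2}{Y^\alpha-1}&2\alpha\notin R,\\[3mm]
\dfrac{(Y^\alpha-v_\alpha^2)(Y^\alpha+v_{2\alpha})}{(Y^\alpha-1)(Y^\alpha+1)}&2\alpha\in R.\end{cases}
\]
The degenerate double affine Hecke algebra is $\HH=\C W\otimes\C[E]$. We write $T_w$ for $w\in W$ regarded as an element of $\HH$, and $T_a=T_{s_a}$.

The affine Hecke algebra is $\KK=H_R\otimes\C[T]$. Here $H_R$ is the Hecke algebra of $W_R$, with basis $T_w$ and quadratic relations $(T_\alpha-q_\alpha)(T_\alpha+1)=0$, where $q_\alpha=v_\alpha^2$ if $2\alpha\notin R$ and $q_\alpha=v_\alpha^2v_{2\alpha}$ otherwise.

In each algebra the two tensor factors are subalgebras. The cross relations \cite{Lu} are
\[
T_af-s_a(f)T_a=(\zeta_{-a}-1)(f-s_a(f)),\qquad
T_\alpha f-s_\alpha(f)T_\alpha=(\eta_{-\alpha}-1)(f-s_\alpha(f))
\]
for $a\in\Delta$ and $\alpha\in\Delta_0$ respectively. Inducing the sign character gives representations on $\C[E]$ and $\C[T]$. They define homomorphisms $\HH\to\C(E)\rtimes W$ and $\KK\to\C(T)\rtimes W_R$, under which
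\begin{equation}\label{eq:poly}
T_a+1\mapsto\zeta_{-a}(1-s_a),\qquad T_\alpha+1\mapsto\eta_{-\alpha}(1-s_\alpha).
\end{equation}

\subsection{Category $\cO$ and the monodromy functor}
The category $\cO_{\lambda_0}(\HH)$ consists of the finitely generated $\HH$-modules $M=\bigoplus_{\lambda\in\Lambda}M_\lambda$, where $M_\lambda$ is the generalised weight space of $\C[E]$. The category $\cO_{\ell_0}(\KK)$ is defined likewise, using $\C[T]$ and the orbit $W_R\ell_0$.

An object $M$ of $\cO_{\lambda_0}(\HH)$ is a coherent sheaf on the torus $\operatorname{Spec}\C Q^\vee$. On the complement of the root subtori it is a vector bundle with a flat connection, and $\VV M\in\cO_{\ell_0}(\KK)$ is its monodromy representation \cite{VV}. All we need is the following consequence of this definition:
\begin{equation}\label{eq:mono}
\VV M=0\iff M\text{ is a torsion $\C Q^\vee$-module}.
\end{equation}

\subsection{Orders of vanishing}
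Let $\ord_\lambda(a)$ be the order of $\zeta_a$, as a rational function of $a$, at the value $a(\lambda)$. Let $\ord_\ell(\alpha)$ be the order of $\eta_\alpha$, as a rational function of $Y^\alpha$, at the value $Y^\alpha(\ell)$. If $\ell=\exp\lambda$, then
\begin{equation}\label{eq:ord}
\ord_\ell(\alpha)=\sum_{a\in S,\ \partial a\in\{\alpha,2\alpha\}}\ord_\lambda(a).
\end{equation}
Indeed, some root $a=\alpha+n$ takes the value $h_\alpha$ (resp.\ $0$) at $\lambda$ exactly when $Y^\alpha(\ell)=v_\alpha^2$ (resp.\ $1$). If $2\alpha\in R$, some root $a=2\alpha+2n+1$ takes the value $h_{2\alpha}$ (resp.\ $0$) at $\lambda$ exactly when $Y^\alpha(\ell)=-v_{2\alpha}$ (resp.\ $-1$). In each case the root $a$ is unique.

\part{Quiver Hecke algebras}

\section{Quiver double Hecke algebras}\label{sec:A}

\subsection{The algebra $\A$}
Fix a \emph{family of order functions}. This is a family of finitely supported functions $\omega_\lambda:S\to\Z_{\ge-1}$, for $\lambda\in\Lambda$, such that
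\[
\omega_{w\lambda}(wa)=\omega_\lambda(a),\qquad\qquad \omega_\lambda(a)=-1\ \Rightarrow\ a(\lambda)=0.
\]
The functions $\ord_\lambda$ are an example. Note that $\omega_\lambda(a)=-1$ implies $s_a\lambda=\lambda$, and hence $\omega_\lambda(-a)=-1$.

Let $P_\lambda$ be a copy of $P$ and let $e(\lambda)$ be the projector of $\bigoplus_{\lambda\in\Lambda}P_\lambda$ onto $P_\lambda$. The ring $P$ acts diagonally, and $w\in W$ acts by $\partial w:P_\lambda\to P_{w\lambda}$. For $a\in\Delta$, put
\[
\tau_ae(\lambda)=\begin{cases}(\partial a)^{\omega_\lambda(a)}s_a\,e(\lambda)&\omega_\lambda(a)\ge0,\\ (\partial a)^{-1}(s_a-1)\,e(\lambda)&\omega_\lambda(a)=-1.\end{cases}
\]

\begin{defi}[\cite{Liu}]
The quiver double Hecke algebra $\A=\A^\omega$ is the non-unital algebra of operators generated by all $Pe(\lambda)$ and $\tau_ae(\lambda)$.
\end{defi}

Put $V^*$ in degree $2$ and $1\in P_\lambda$ in degree $\sum_{a\in S^+}\omega_\lambda(a)$. This grades $\A$, with $\deg\tau_ae(\lambda)=\omega_\lambda(a)+\omega_{s_a\lambda}(a)$. The ring $Z=P^{W_{\lambda_0}}$ acts on $P_{w\lambda_0}$ by $f\mapsto w(f)$. This action commutes with $P$, with $W$ and with the $e(\lambda)$, so $\A$ is a $Z$-algebra.

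Distinct field automorphisms are linearly independent. Hence every $\theta\in\A e(\lambda)$ has a unique \emph{expansion}
\[
\theta=\sum_{w\in W}w\,c_w\,e(\lambda),\qquad c_w\in K.
\]
For each $w$, choose a reduced expression $w=s_{a_l}\cdots s_{a_1}$ and put $\tau_w=\tau_{a_l}\cdots\tau_{a_1}$. Let $b_i$ be as in \S\ref{sec:length}. Moving the reflections to the left gives
\begin{equation}\label{eq:prod}
\tau_we(\lambda)=w\,x_{b_l}\cdots x_{b_1}e(\lambda),\qquad
x_b=\begin{cases}(-\partial b)^{\omega_\lambda(b)}&\omega_\lambda(b)\ge0,\\(-\partial b)^{-1}(1-s_b)&\omega_\lambda(b)=-1.\end{cases}
\end{equation}
In particular, whatever the reduced expression,
\begin{equation}\label{eq:lead}
\tau_we(\lambda)=w\,d_{w,\lambda}\,e(\lambda)+\text{shorter terms},\qquad
d_{w,\lambda}=\prod_{b\in\Inv(w)}(-\partial b)^{\omega_\lambda(b)}.
\end{equation}
The shorter terms involve only elements $y$ with $|y|<|w|$ and $y\lambda=w\lambda$.

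\subsection{Basis theorem}
\begin{theo}\label{basis}
The elements $\tau_we(\lambda)$, for $w\in W$, form a basis of $\A e(\lambda)$ both as a left and as a right $P$-module.
\end{theo}

\begin{proof}
They are independent by \eqref{eq:lead}, so we must show that they span.

Let $\tilde P$ be the symmetric algebra on the space of complex affine functions on $E$. The constant function $1$ becomes a $W$-invariant variable $\delta$, and $\tilde P/\delta\tilde P=P$. Define $\tilde\A$ in the same way as $\A$, with $\tilde P$ and $a$ in place of $P$ and $\partial a$. Its generators commute with $\delta$ and reduce modulo $\delta$ to those of $\A$. It therefore suffices to prove spanning in $\tilde\A$, where \eqref{eq:lead} holds with $b$ in place of $\partial b$. The gain is that the positive roots are pairwise coprime primes of $\tilde P$.

Call a prime of $\tilde P$ \emph{singular} if it is proportional to a root $b$ with $\omega_\lambda(b)=-1$. Write $\nu_p$ for the valuation at a prime $p$. We claim that the expansion of every $\theta\in\tilde\A e(\lambda)$ satisfies, for all $w$:
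\begin{enumerate}[label=(\alph*)]
\item $\nu_p(c_w)\ge\nu_p(d_{w,\lambda})$ for every non-singular prime $p$;
\item $\nu_b(c_w)\ge-1$ and $\nu_b(c_w-c_{ws_b})\ge0$ for every singular root $b$.
\end{enumerate}
These conditions hold for $e(\lambda)$ and are stable under sums. Multiply $\theta$ on the left by a generator $fe(\lambda')$ or $\tau_ae(\lambda')$. Only the $w$ with $w\lambda=\lambda'$ contribute, and this set is stable under $w\mapsto ws_b$ for singular $b$. For such $w$, put $a_w=w^{-1}a$ and $m=\omega_{\lambda'}(a)=\omega_\lambda(a_w)$. In the three possible cases, the new coefficients are
\[
c'_w=w^{-1}(f)\,c_w;\qquad c'_{s_aw}=(-a_w)^mc_w\quad(m\ge0);\qquad c'_w=a_w^{-1}(c_{s_aw}-c_w)\quad(m=-1).
\]
Condition (a) persists, because $\Inv(s_aw)$ is obtained from $\Inv(w)$ by adding $a_w$ or removing $-a_w$, and $a_w$ is singular in the third case.

For (b), note that $s_b$ acts trivially on $\tilde P/b\tilde P$. So the multipliers $w^{-1}(f)$, $(-a_w)^m$ and $a_w^{-1}$ are regular at $b$, and are unchanged modulo $b$ when $w$ is replaced by $ws_b$. This gives (b), except in the third case when $b=\pm a_w$. There $s_aw=ws_b$, and $c'_w=c'_{ws_b}=a_w^{-1}(c_{ws_b}-c_w)$ has at most a simple pole at $b$. The claim follows.

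Now let $w$ be of maximal length with $c_w\ne0$. If $b\in S^+\setminus\Inv(w)$ is singular, then $c_{ws_b}=0$, so $\nu_b(c_w)\ge0$. Together with (a) and (b), this shows that $c_w=d_{w,\lambda}f$ with $f\in\tilde P$. Subtracting either $\tau_wfe(\lambda)$ or $w(f)\tau_we(\lambda)$ removes the term of index $w$ and otherwise changes only shorter terms. We conclude by induction.
\end{proof}

We shall use the following consequence of the theorem and \eqref{eq:lead}. Suppose that the expansion of $\theta\in\A e(\lambda)$ involves only elements of length $\le n$. Then so does its expression in the right basis, and for $|w|=n$ the coefficient of $\tau_we(\lambda)$ is $c_w/d_{w,\lambda}$.

\subsection{Module categories}\label{sec:mod}
Say that $u\in W$ is \emph{transparent at $\lambda$} if it preserves the sign of every root in $\supp\omega_\lambda$. In that case $\tau_ue(\lambda)=ue(\lambda)$ by \eqref{eq:prod}, and $u^{-1}$ is transparent at $u\lambda$. So $ue(\lambda)$ and $u^{-1}e(u\lambda)$ both lie in $\A$, and the idempotents $e(\lambda)$ and $e(u\lambda)$ are equivalent.

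If $w$ and $w'$ give the same signs to the finitely many roots of $\supp\omega_{\lambda_0}$, then $w'w^{-1}$ is transparent at $w\lambda_0$. Hence the $e(\lambda)$ fall into finitely many equivalence classes. Let $e_\Sigma$ be a finite sum of distinct $e(\lambda)$ which meets every class. Then $\A$ is graded Morita equivalent to the unital algebra $e_\Sigma\A e_\Sigma$, which is free of finite rank over $Z$ by Theorem \ref{basis}.

All modules are assumed to satisfy $M=\bigoplus_\lambda e(\lambda)M$. Let $\m$ be the homogeneous maximal ideal of $Z$ and let $\hat Z$ be the $\m$-adic completion. Put
\[
\bar\A=\A/\m\A,\qquad\hat\A=\A\otimes_Z\hat Z,\qquad\hat P=P\otimes_Z\hat Z=\C[[V]].
\]
We write $\A\gmod$ for the category of finitely generated graded modules, and $\A\fmod_0$ for that of finitely generated modules killed by a power of $\m$. An object of $\A\fmod_0$ has finite length, and its weight spaces $e(\lambda)M$ have bounded dimension. The \emph{completion} of $\A\fmod_0$ is the category $\hat\A\fmod$ of finitely generated $\hat\A$-modules; these may be viewed as the pro-objects $(M/\m^kM)_k$. Projective covers exist there, since $e_\Sigma\hat\A e_\Sigma$ is finite over a complete local ring.

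\begin{lemm}\label{centre}
The categorical centre of $\A\fmod_0$, and of its completion, is $\hat Z$.
\end{lemm}
\begin{proof}
Evaluate an endomorphism of the identity functor on the modules $\A e(\lambda)/\m^k\A e(\lambda)$. We see that it is given by elements $z_\lambda\in e(\lambda)\hat\A e(\lambda)$ with $z_{\lambda'}x=xz_\lambda$ for all $x\in e(\lambda')\hat\A e(\lambda)$. Taking $x\in Pe(\lambda)$ shows that $z_\lambda\in\hat Pe(\lambda)$. Taking $x=\tau_we(\lambda)$ and comparing leading terms gives $z_{w\lambda}=w(z_\lambda)$. So the family comes from $\hat P^{W_{\lambda_0}}=\hat Z$.
\end{proof}

\section{Quiver Hecke algebras}\label{sec:B}

\subsection{Deep weights}\label{sec:deep}
Choose $C>0$ such that $|a(\lambda)|\le C$ whenever $\omega_\lambda(a)\ne0$. Call $\lambda\in\Lambda$ \emph{deep} if $\re\alpha(\lambda)<-C$ for all $\alpha\in R^+$. The constant term of a root $a$ is $a(\lambda)-\partial a(\lambda)$. Hence
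\begin{equation}\label{eq:deep}
\text{if $\lambda$ is deep and $a\in\supp\omega_\lambda$, then $a$ and $\partial a$ have the same sign.}
\end{equation}
In particular, a translation from one deep weight to another is transparent.

For each $\ell\in W_R\ell_0$, choose a deep weight $\dot\ell\in\Lambda$ with $\exp\dot\ell=\ell$, and put
\[
\e=\sum_{\ell\in W_R\ell_0}e(\dot\ell).
\]
Then $e(\lambda)\in\A\e\A$ for every deep $\lambda$. Two choices of lifts differ by transparent translations, which act as the identity of $P$, so the constructions below do not depend on the choice. The lifts used in \cite{Liu} have the form $X^\gamma w\lambda_0$, with $w\in W_R$ and $\gamma$ sufficiently antidominant; they are deep.

\begin{lemm}\label{prolong}
For all $w\in W$ and $\lambda\in\Lambda$, there exists $u\in W$ such that $|uw|=|u|+|w|$ and $uw\lambda$ is deep.
\end{lemm}
\begin{proof}
Let $x$ be a point of the fundamental alcove. Every $a\in\Inv(w^{-1})$ satisfies $a(wx)<0<a(x)$, so $\partial a(wx-x)<0$. The open cone on which all these $\partial a$ are negative is thus non-empty, and contains a regular element $\mu\in Q^\vee$. Choose $y\in W_R$ with $y\mu$ antidominant, and put $u=yX^{n\mu}$. For $n\gg0$, the root $ua=ya-n\,\partial a(\mu)$ is positive for all $a\in\Inv(w^{-1})$, and $uw\lambda=yw\lambda+n\,y\mu$ is deep.
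\end{proof}

\subsection{The algebra $\B$}
For $\ell\in W_R\ell_0$ and $\alpha\in R_\red$, set
\[
\Omega_\ell(\alpha)=\sum_{a\in S,\ \partial a\in\{\alpha,2\alpha\}}\omega_\lambda(a),
\]
where $\lambda\in\Lambda$ is any lift of $\ell$. This family is $W_R$-invariant. At most one root in the sum vanishes at $\lambda$. Hence $\Omega_\ell(\alpha)\ge-1$, and equality forces $s_\alpha\ell=\ell$.

The quiver Hecke algebra $\B=\B^\Omega$ is defined and graded in the same way as $\A$, with $(W_R,R_\red,\Delta_0,W_R\ell_0,\Omega)$ in place of $(W,S,\Delta,\Lambda,\omega)$. We write $\sigma_\alpha$ and $\sigma_w$ for the analogues of $\tau_a$ and $\tau_w$. We identify $P_\ell$ with $P_{\dot\ell}$; by \eqref{eq:deep}, this respects the gradings.

Given $\ell$ and $w\in W_R$, let $\dot w\in W$ be the unique lift of $w$ which takes $\dot\ell$ to the chosen lift of $w\ell$. Thus $\dot w\,e(\dot\ell)=w\,e(\ell)$ as operators. Apply \eqref{eq:deep} at both ends of $\dot w$. For $b\in\supp\omega_{\dot\ell}$, we find that
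\begin{equation}\label{eq:signs}
b\text{ has the sign of }\partial b,\qquad\dot wb\text{ has the sign of }w(\partial b).
\end{equation}

\begin{theo}\label{corner}
We have $\B=\e\A\e$, and the $\sigma_we(\ell)$, for $w\in W_R$, form a right $P$-basis of $\B e(\ell)$.
\end{theo}
\begin{proof}
Let $\alpha\in\Delta_0$ and $m=\Omega_\ell(\alpha)$. By \eqref{eq:signs}, a root of $\supp\omega_{\dot\ell}$ lies in $\Inv(\dot s_\alpha)$ exactly when its linear part is $\alpha$ or $2\alpha$. If none of these roots has order $-1$, then \eqref{eq:prod} shows that $\tau_{\dot s_\alpha}e(\dot\ell)$ is a non-zero scalar multiple of $\sigma_\alpha e(\ell)$. Otherwise exactly one has order $-1$, and $s_\alpha\ell=\ell$. Then $\tau_{\dot s_\alpha}e(\dot\ell)$ is a non-zero scalar multiple of
\[
s_\alpha\,\alpha^{i-1}(1-s_\alpha)\,\alpha^j=(-1)^m\alpha^ms_\alpha+(-1)^i\alpha^m,\qquad\text{where } i,j\ge0\text{ and }i+j-1=m.
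\]
This equals $-\sigma_\alpha$ if $m=-1$, and $\pm\sigma_\alpha$ plus a polynomial if $m\ge0$. In all cases $\sigma_\alpha e(\ell)\in\A$. Hence $\B\subset\e\A\e$.

By Theorem \ref{basis}, the $\tau_{\dot w}e(\dot\ell)$, for $w\in W_R$, form a right $P$-basis of $\e\A e(\dot\ell)$. Expand this family and the family $\sigma_we(\ell)$ in terms of the operators $w\,e(\ell)$. The first matrix is triangular for the length in $W$, and the second for the length in $W_R$. Their diagonal entries are
\[
d_{\dot w,\dot\ell}\qquad\text{and}\qquad\prod_{\alpha\in R^+_\red\cap w^{-1}R^-}(-\alpha)^{\Omega_\ell(\alpha)},
\]
which agree up to a non-zero scalar by \eqref{eq:signs}. So the matrix expressing the second family in the first has entries in $P$ and determinant in $\C^\times$. The $\sigma_we(\ell)\in\B$ therefore form a basis of $\e\A e(\dot\ell)$.
\end{proof}

\section{Knizhnik--Zamolodchikov functor $\V$}\label{sec:V}

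\subsection{The functor $\V$}
\begin{defi}[\cite{Liu}]
The KZ functor sends an $\A$-module $M$ to the $\B$-module $\V M=\e M$.
\end{defi}
It is exact. Choose $e_\Sigma$ in \S\ref{sec:mod} so that it contains $\e$. Under the Morita equivalence, $\V$ has the right adjoint $\Hom_\B(\e\A e_\Sigma,-)$, and the counit is an isomorphism. Both functors preserve finite generation and annihilation by $\m^k$. By \cite[III.2, Proposition 5]{Ga}, an exact functor between abelian categories with a fully faithful right adjoint is a quotient functor. So $\V$ is a quotient functor on $\A\gmod$, on $\A\fmod_0$ and on $\hat\A\fmod$.

\begin{prop}\label{key}
Let $N$ be any $Z$-module. If $\theta\in\A\otimes_ZN$ is non-zero, then $\e\A\theta\ne0$.
\end{prop}
\begin{proof}
We may assume that $\theta=\theta e(\lambda)$. By Theorem \ref{basis}, we can write uniquely
\[
\theta=\sum_y\tau_ye(\lambda)\,n_y,\qquad n_y\in P_\lambda\otimes_ZN.
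\]
Let $w$ be of maximal length with $n_w\ne0$, and take $u$ as in Lemma \ref{prolong}. For $|y|\le|w|$, the expansion of $\tau_u\tau_ye(\lambda)$ involves only $uy$ and elements shorter than $uw$. Its coefficient on the basis element $\tau_{uw}e(\lambda)$ is therefore $0$ if $y\ne w$. It is $1$ if $y=w$, by \eqref{eq:lead}. So the coefficient of $\tau_{uw}e(\lambda)$ in $\tau_u\theta$ is $n_w$, and $e(uw\lambda)\tau_u\theta\ne0$. As $uw\lambda$ is deep, $e(uw\lambda)$ lies in $\A\e\A$.
\end{proof}

For a commutative $Z$-algebra $Z'$, we write $\A'=\A\otimes_ZZ'$ and $\B'=\e\A'\e$.

\subsection{Double centraliser property}
\begin{theo}\label{dcp}
Let $Z'$ be $Z$ or $\hat Z$. For all $\lambda,\lambda'\in\Lambda$, right multiplication gives a bijection
\[
e(\lambda)\A'e(\lambda')\longrightarrow\Hom_{\B'}\bigl(\e\A'e(\lambda),\,\e\A'e(\lambda')\bigr).
\]
Hence $\V$ is fully faithful on the projective objects of $\A\gmod$ and of $\hat\A\fmod$.
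\end{theo}
\begin{proof}
Let $F=\Frac Z'$. Since $\A$ is free over $Z$, we have $\A'\subset\A_F=\A\otimes_ZF$. Since $P\otimes_Z\Frac Z=K$, formula \eqref{eq:lead} shows that $\A_F$ contains all the operators $w\,e(\lambda)$. Choose $u\in W$ such that $u\lambda$ is one of the weights $\dot\ell$.

Let $g$ be an element of the right-hand side. Extend it $F$-linearly and put $\theta=u^{-1}g(ue(\lambda))\in e(\lambda)\A_Fe(\lambda')$. For $x\in\e\A_Fe(\lambda)$ we have $xu^{-1}\in\e\A_F\e$, so
\[
g(x)=g\bigl(xu^{-1}\cdot ue(\lambda)\bigr)=x\theta.
\]
Taking $x=ue(\lambda)$ shows that no other element of $e(\lambda)\A_Fe(\lambda')$ has this property. Now $\e\A\theta\subset\A'$, so the class of $\theta$ in $\A_F/\A'=\A\otimes_Z(F/Z')$ is annihilated by $\e\A$. This class is zero by Proposition \ref{key}, so $\theta\in\A'$.

For $Z'=Z$, the bijection preserves degrees. The last assertion follows, as projective objects are direct summands of finite sums of modules $\A'e(\lambda)$, up to shifts.
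\end{proof}

\subsection{Duality}\label{sec:dual}
\begin{prop}\label{dual}
There is a $Z$-linear form $\tr:\e\A\e\to Z$ such that, for every $\lambda\in\Lambda$, the pairing
\[
\e\A e(\lambda)\times e(\lambda)\A\e\to Z,\qquad(x,y)\mapsto\tr(xy),
\]
is perfect.
\end{prop}
\begin{proof}
Fix $\ell$ and put $\kappa=\dot w_0\dot\ell$, which is the chosen lift of $w_0\ell$. For $\theta\in e(\kappa)\A e(\dot\ell)$, set
\[
\phi(\theta)=c_{\dot w_0}/d_{\dot w_0,\dot\ell}.
\]
Up to a non-zero scalar, this is the coefficient of $\sigma_{w_0}e(\ell)$ in the basis of Theorem \ref{corner}. So $\phi(\theta)\in P$. Moreover $\phi(f\theta g)=w_0(f)\phi(\theta)g$ for $f,g\in P$. Define $\tr$ to be $t_{\dot\ell}\circ\phi$ on each of these blocks, with $t_{\dot\ell}$ as in \S\ref{sec:inv}, and zero on the other blocks of $\e\A\e$. It then suffices to show that the $P$-valued pairing
\[
e(\kappa)\A e(\lambda)\times e(\lambda)\A e(\dot\ell)\to P,\qquad(x,y)\mapsto\phi(xy),
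\]
is perfect.

The first factor has the left basis $\tau_ue(\lambda)$ with $u\lambda=\kappa$. The second has the right basis $\tau_ve(\dot\ell)$ with $v\dot\ell=\lambda$. The relation $uv=\dot w_0$ is a bijection between the two index sets. Extend the pairing to the $K$-spans. The leading terms $u\,d_{u,\lambda}$ and $v\,d_{v,\dot\ell}$ pair to $0$ unless $uv=\dot w_0$. In that case they pair to $v^{-1}(d_{u,\lambda})\,d_{v,\dot\ell}\,/\,d_{\dot w_0,\dot\ell}$, whose numerator is
\[
\prod_{vb\in S^+,\ uvb\in S^-}(-\partial b)^{\omega_{\dot\ell}(b)}\prod_{b\in S^+,\ vb\in S^-}(-\partial b)^{\omega_{\dot\ell}(b)}.
\]
By \eqref{eq:signs}, $uv=\dot w_0$ reverses the sign of every $b\in\supp\omega_{\dot\ell}$. So such a $b$ occurs in exactly one of the two products if it is positive, and in neither if it is negative. The numerator therefore equals $d_{\dot w_0,\dot\ell}$.

The leading terms thus form dual bases over $K$. Each of our bases differs from its family of leading terms by a unitriangular matrix over $K$. Hence the Gram matrix, whose entries lie in $P$, has determinant $1$.
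\end{proof}

\begin{coro}\label{rep}
For every commutative $Z$-algebra $Z'$ and every $\A'$-module $M$, composition with $\tr$ is a natural isomorphism
\[
\Hom_{\A'}(M,\A'\e)\cong\Hom_{Z'}(\e M,Z').
\]
\end{coro}
\begin{proof}
The pairing stays perfect after base change. The inverse sends a form $\psi$ to the map $g$ determined by $\tr(x\,g(m))=\psi(xm)$ for all $x\in\e\A'$ and $m\in M$.
\end{proof}

\subsection{Categorical characterisation of $\V$}
From now on $Z'$ is $\hat Z$ or $Z/\m=\C$. A module $I$ is \emph{relatively injective} if $\Hom_{\A'}(-,I)$ is exact on those short exact sequences which split over $Z'$. For $Z'=\C$ this simply means injective. By Corollary \ref{rep}, the projective module $\A'\e$ is relatively injective.

\begin{lemm}\label{embed}
For each $\lambda$, there is a monomorphism $\iota:\A'e(\lambda)\to(\A'\e)^n$ which splits over $Z'$.
\end{lemm}
\begin{proof}
Choose a basis $\psi_1,\dots,\psi_n$ of the dual of the free $Z'$-module $\e\A'e(\lambda)$. Let $\iota$ be the corresponding map under Corollary \ref{rep}. Its reduction $\bar\iota$ modulo $\m$ is injective on $\e\bar\A e(\lambda)$. So $\ker\bar\iota$ is a submodule of $\bar\A$ killed by $\e$, and it vanishes by Proposition \ref{key} with $N=\C$. On each weight space, $\iota$ is a map of finite free modules over a local ring which is injective modulo the maximal ideal. Such a map is a split monomorphism.
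\end{proof}

\begin{theo}\label{cat}
Let $L$ be a simple object of $\A\fmod_0$ or of $\A\gmod$. It is killed by $\m$, and the following conditions are equivalent:
\begin{enumerate}
\item $\V L\ne0$;
\item the injective hull of $L$ over $\bar\A$ is projective;
\item the projective cover of $L$ over $\bar\A$ is injective.
\end{enumerate}
If $L$ is graded, hulls and covers are taken in $\bar\A\gmod$. For $L\in\A\fmod_0$, these conditions are also equivalent to:
\begin{enumerate}[resume]
\item the projective cover of $L$ in $\hat\A\fmod$ is relatively injective.
\end{enumerate}
\end{theo}
\begin{proof}
The ideal $\m$ kills $L$ by Nakayama's lemma. Hulls and covers over $\bar\A$ exist, since it is Morita equivalent to a finite-dimensional algebra. A map between finitely generated graded modules is a finite sum of homogeneous maps. Hence $\bar\A\e$ is also injective in $\bar\A\gmod$, and the embedding of Lemma \ref{embed} for $\bar\A$ may be taken homogeneous, up to shifts. The argument below therefore covers both cases.

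Assume (i). Then $L$ is a quotient of $\A'\e$ and, by Corollary \ref{rep}, a submodule of $\bar\A\e$. So its projective cover is a direct summand of $\A'\e$, and its injective hull is a direct summand of $\bar\A\e$. This gives (ii), (iii) and (iv).

Conversely, an indecomposable projective $\A'$-module is a direct summand of some $\A'e(\lambda)$. By Lemma \ref{embed}, it has a $Z'$-split embedding into some $(\A'\e)^n$. Under (ii), $L$ therefore embeds into $(\bar\A\e)^n$, and $\e L\ne0$ by Corollary \ref{rep}. Under (iii) or (iv), the embedding of the projective cover splits over $\A'$. So $L$ is a quotient of $(\A'\e)^n$, and again $\e L\ne0$.
\end{proof}

The functor $\V$ is exact and objects of $\A\fmod_0$ have finite length, so the kernel of $\V$ is the Serre subcategory generated by the simple objects it contains. Together with Lemma \ref{centre} and Theorem \ref{dcp}, this proves Theorem B for all quiver double Hecke algebras.

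\section{Comparison of $\VV$ and $\V$}\label{sec:comp}
We now take $\omega_\lambda=\ord_\lambda$. By \eqref{eq:ord}, we then have $\Omega_\ell=\ord_\ell$.

\subsection{Idempotent forms}\label{sec:forms}
\begin{prop}\label{equiv}
There are equivalences $\A\fmod_0\cong\cO_{\lambda_0}(\HH)$ and $\B\fmod_0\cong\cO_{\ell_0}(\KK)$ which preserve the underlying vector spaces, and under which $e(\lambda)M=M_\lambda$ and $e(\ell)M=M_\ell$.
\end{prop}
\begin{proof}
Identify $\hat P$ with the completed local ring of $E_\C$ at each $\lambda\in\Lambda$ by means of $v\mapsto\lambda+v$. These identifications are $W$-equivariant, so \eqref{eq:poly} makes $\HH$ act on $\bigoplus_\lambda\Frac\hat P_\lambda$. At $\lambda$, the function $\zeta_{\pm a}$ is a unit times $(\partial a)^{\omega_\lambda(\pm a)}$. The two exponents are either both $-1$ or both non-negative. In each case, the formula $T_a+1=\zeta_{-a}-s_a\zeta_a$ gives
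\[
T_ae(\lambda)\in\hat P^\times\tau_ae(\lambda)+\hat Pe(\lambda).
\]
Hence $\HH e(\lambda)\subset\hat\A$. Comparing leading terms and using Theorem \ref{basis}, we obtain
\begin{equation}\label{eq:Tw}
T_we(\lambda)\in\tau_we(\lambda)\hat P^\times+\sum_{|y|<|w|}\tau_ye(\lambda)\hat P.
\end{equation}
So the $T_we(\lambda)$ form a right $\hat P$-basis of $\hat\A e(\lambda)$.

Let $\mathcal M$ be the category of $\A$-modules on which $\m$ acts locally nilpotently. Let $\mathcal M'$ be the category of $\HH$-modules with $M=\bigoplus_{\lambda\in\Lambda}M_\lambda$. An object of $\mathcal M$ is an $\hat\A$-module, and hence an $\HH$-module with $M_\lambda=e(\lambda)M$. This defines an exact functor $\mathcal M\to\mathcal M'$ which preserves direct sums.

Let $\mathfrak n\subset\hat P$ be the maximal ideal, and let $\mathfrak n_\lambda\subset\C[E]$ be the ideal of $\lambda$. By \eqref{eq:Tw}, the natural map
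\[
\HH/\HH\mathfrak n_\lambda^k\longrightarrow Q_{\lambda,k}:=\hat\A e(\lambda)/\hat\A e(\lambda)\mathfrak n^k
\]
is bijective. Therefore, in either category, morphisms $Q_{\lambda,k}\to M$ are the vectors of $M$ killed by $\mathfrak n_\lambda^k$. In particular, every object of either category is the cokernel of a map between direct sums of modules $Q_{\lambda,k}$. It follows that the functor is fully faithful and essentially surjective. On both sides, the finitely generated objects are the quotients of finite sums of the $Q_{\lambda,k}$. This proves the first equivalence.

For $\KK$, use the coordinates $v\mapsto\ell\exp(v)$, the functions $\eta_\alpha$, and the basis of Theorem \ref{corner}. The argument is otherwise unchanged.
\end{proof}

Thus $\V$ is a quotient functor $\cO_{\lambda_0}(\HH)\to\cO_{\ell_0}(\KK)$, and Theorem B applies to it.

\subsection{Comparison of the kernels}\label{sec:ker}
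\begin{theo}\label{kernels}
For $M\in\cO_{\lambda_0}(\HH)$, we have $\VV M=0$ if and only if $\V M=0$.
\end{theo}
\begin{proof}
For $\lambda\in\Lambda$, formula \eqref{eq:Tw} gives two descriptions of the same space:
\[
U_n(\lambda):=\sum_{|w|\le n}T_wM_\lambda=\sum_{|w|\le n}\tau_wM_\lambda.
\]
We show that each of the two conditions is equivalent to
\begin{equation}\label{eq:growth}
\dim U_n(\lambda)=O(n^{r-1})\quad\text{for every }\lambda\in\Lambda.
\end{equation}

Suppose that $\VV M\ne0$. By \eqref{eq:mono}, some $m\in M_\lambda$ is not torsion over $\C Q^\vee$. The vectors $T_{X^\mu}m$ are then linearly independent, so $\dim U_n(\lambda)$ grows at least like $n^r$.

Suppose that $\VV M=0$. The finite-dimensional space $U=\sum_{y\in W_R}T_yM_\lambda$ is killed by some non-zero $f\in\C Q^\vee$. The space $U_n(\lambda)$ lies in the sum of the $T_{X^\mu}U$, for $\mu$ in a box of side $O(n)$. Modulo $f$, the monomials in a box of side $k$ span a space of dimension at most $k^r-(k-c)^r$ for large $k$, where $c$ depends only on $f$. So \eqref{eq:growth} holds.

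Suppose that $\V M\ne0$, so that $M_\lambda\ne0$ for some deep $\lambda$. For antidominant $\mu\in Q^\vee$, the weight $\lambda+\mu$ is deep. Hence $X^\mu$ is transparent at $\lambda$, and $\tau_{X^\mu}M_\lambda=M_{\lambda+\mu}\ne0$. So $\dim U_n(\lambda)$ grows at least like $n^r$.

Suppose that $\V M=0$, so that $M$ has no deep weight. Let $\lambda'\in\Lambda$ satisfy $|\re\alpha(\lambda')|>C$ for all $\alpha\in R$. Then $y\lambda'$ is deep for some $y\in W_R$. The roots of $\supp\omega_{\lambda'}$ have non-zero constant term, so $y$ is transparent at $\lambda'$. Hence $M_{\lambda'}\cong M_{y\lambda'}=0$. All weights of $M$ therefore lie in the finitely many strips $|\re\alpha|\le C$. The weights of $U_n(\lambda)$ have norm $O(n)$, and $\Lambda$ is a finite union of cosets of $Q^\vee$, so there are $O(n^{r-1})$ of them. The weight spaces of $M$ have bounded dimension by \S\ref{sec:mod}, so \eqref{eq:growth} holds.
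\end{proof}

This completes the proof of Theorem A.

\begin{rema}
Liu also proves that $\VV$ is itself a quotient functor, which allows one to transfer Theorem B(i) from $\V$ to $\VV$, and he conjectures that $\VV\cong\V$. Neither statement is part of Theorems A and B, and we do not treat them here.
\end{rema}

\begin{thebibliography}{GGOR}
\bibitem[BGS]{BGS} K. A. Brown, I. G. Gordon and C. H. Stroppel, \emph{Cherednik, Hecke and quantum algebras as free Frobenius and Calabi--Yau extensions}, J. Algebra \textbf{319} (2008).
\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).
\bibitem[De]{De} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973).
\bibitem[DFO]{DFO} Yu. A. Drozd, V. M. Futorny and S. A. Ovsienko, \emph{Harish-Chandra subalgebras and Gelfand--Zetlin modules}, in: Finite-dimensional algebras and related topics, Kluwer, 1994.
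\bibitem[Ga]{Ga} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962).
\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\cO$ for rational Cherednik algebras}, Invent. Math. \textbf{154} (2003).
\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. \textbf{128} (1997); arXiv:alg-geom/9512017.
\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.
\bibitem[KK]{KK} B. Kostant and S. Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986).
\bibitem[Li]{Li} Z.-W. Li, \emph{Quiver Demazure algebras I: Residue descent, finite quotients, and PBW bases}, arXiv:2610.08431.
\bibitem[Liu]{Liu} W. Liu, \emph{Knizhnik--Zamolodchikov functor for degenerate double affine Hecke algebras: algebraic theory}, Represent. Theory \textbf{26} (2022), 906--961. Our comparisons refer to the arXiv version of November 2020.
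\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989).
\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.
\bibitem[Ro1]{Ro1} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.
\bibitem[Ro2]{Ro2} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. \textbf{8} (2008).
\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{From double affine Hecke algebras to quantized affine Schur algebras}, Int. Math. Res. Not. (2004).
\bibitem[We1]{We1} B. Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. \textbf{250} (2017); arXiv:1309.3796.
\bibitem[We2]{We2} B. Webster, \emph{Representation theory of the cyclotomic Cherednik algebra via the Dunkl--Opdam subalgebra}, New York J. Math. \textbf{25} (2019).
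\end{thebibliography}

\end{document}
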